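\documentclass[a4paper,12pt]{amsart}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\Ocal{\mathcal O}
\newcommand\eps{\varepsilon}
\newcommand\tC{\widetilde C}
\newcommand\pair[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{corol*}{Corollary}

\title[Periods of canonical surfaces]{Canonical surfaces with finite fundamental group and constant periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth surfaces with very ample canonical bundle and finite
fundamental group which move in a non-isotrivial family with constant
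period map. The same is true of all their small deformations. Hence there
are infinitely many components of the moduli space of such surfaces on
which the period map is not generically finite.

The surfaces are quadratic twists of an explicit pencil of curves whose
Prym variety does not vary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A curve which is embedded by its canonical system is locally determined by
its periods. We show that the analogous statement for complex surfaces is
false on whole components of the moduli space, even when the fundamental
group is required to be finite.

\subsection*{Moving a branch curve}

Oudompheng \cite{Oud} studied the periods of an étale double cover of a
Campedelli surface, and found that they do not depend on one of the seven
lines defining the surface. The reason goes back to Todorov \cite{Tod}.
The étale cover is a double cover of a K3 surface, its holomorphic 2-form
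comes from the K3 surface, and so moving the branch curve changes no period.

When all 2-forms come from a quotient, the canonical map factors through
that quotient. One may therefore hope that the phenomenon disappears for
surfaces with very ample canonical bundle.

\subsection*{The local Torelli problem}

The problem of finding conditions under which the period map is a local
embedding is due to Griffiths \cite{Gri}. The early counterexamples, some
of them simply connected, have $p_g\leq1$ \cite{Cat,Cha,Tod}. Bauer and
Catanese \cite{BC} found quotients of products of curves with birational
canonical map, whose period map has fibres of positive dimension. They left
open whether the period map is generically finite when the canonical bundle
is very ample.

Two kinds of examples with very ample canonical bundle have appeared since.
Garra and Zucconi \cite{GZ} gave components on which the period map of
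weight two is nowhere an immersion; their surfaces are irregular. Corvaja
and Zucconi \cite{CZ} showed that the surface of bitangents to a quartic,
which is regular, has a first order deformation not seen by its periods;
this surface has an étale double cover of irregularity $10$. In both cases
the fundamental group is infinite. In the positive direction, Reider
\cite{Rei} states an infinitesimal Torelli theorem for regular canonical
surfaces which are quadratically normal and contain no rational normal curve.

We say that a smooth family of surfaces has \emph{constant periods} if the
subbundle $H^{2,0}\subset H^2$ is flat for the Gauss--Manin connection.
The polarised integral Hodge structures of its fibres are then all isomorphic.

\begin{thm*}
For every integer $d\geq1$ there is a smooth projective surface $X$, with
$p_g=32d-1$ and $K_X^2=256d-6$, such that:
\begin{itemize}
\item[(a)] $K_X$ is very ample;
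\item[(b)] $\pi_1(X)$ is finite;
\item[(c)] $X$ belongs to a two-dimensional family with constant periods,
whose map to the moduli space has finite fibres;
\item[(d)] every sufficiently small deformation of $X$ belongs to a
non-isotrivial family with constant periods.
\end{itemize}
\end{thm*}

Properties (a) and (b) are stable under small deformations. Taking any
component through $X$, we obtain:

\begin{corol*}
The moduli space of surfaces of general type has infinitely many
irreducible components whose general member is a smooth canonically
embedded surface with finite fundamental group, and on which the period map
is not generically finite.
\end{corol*}

These surfaces have no rational cohomology in odd degree, so the missing
parameters cannot be recovered from another weight. They are not simply
connected: they carry a pencil with three double fibres. We do not settle
whether local Torelli holds for smooth \emph{simply connected} surfaces with
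very ample canonical bundle.

\subsection*{Prym varieties and double fibres}

Our surfaces are again double covers $X\to W$ of a fixed surface. The branch
curve consists of four fibres of a pencil $W\to\PP^1$ of curves of genus
$5$. This time the cover has four new 2-forms, which is just enough to embed
it. They are products of a 1-form on a fixed abelian fourfold by the 1-form
of the elliptic curve branched at the four chosen points of $\PP^1$. Their
periods therefore depend only on a cross-ratio. We keep one of the four
fibres at a curve with six nodes, which makes the fundamental group finite,
and move the other three.

Twisting a pencil of double covers with constant Prym variety is an idea
from the study of canonical maps, due to Beauville \cite{Be2} and developed
by Ciliberto, Pardini and Tovena \cite{CPT}. Fibres of the Prym map were used
against the Torelli property in \cite{BC}. The degenerations in our pencil
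are those introduced in \cite{Be1}. Our pencil is a rational curve in a fibre
of the Prym map in genus $5$ \cite{Don}, and it consists of the quaternionic
covers studied by Donagi and Livné \cite{DL}. The bielliptic curves of
section \ref{ssec:prymcan} are those of Barth \cite{Bar}. We give equations
for the pencil and prove directly all the properties we need.

\subsection*{Notations}

The signs $+$ and $-$ in exponent denote eigenspaces of the involution $\sigma$.
\begin{center}
\begin{tabular}{l p{.76\textwidth}}
$P$ & the conic $a^2+b^2=3c^2$ \\
$o$ & the point $(\sqrt2:1:1)$ of $P$ \\
$W_0\to P$ & a pencil of curves $C$ of genus $5$ \\
$S_0\to P$ & a pencil of double covers $\tC\to C$, with involution $\sigma$ \\
$G$ & a group of order $16$ acting on $S_0$ \\
$U$ & the space $H^0(S_0,\Omega^1)^-$ \\
$W$, $S$ & the pull-backs of $W_0$, $S_0$ by a map $B=\PP^1\to P$ \\
$X=X_t$ & the twist of $S$ at four points $t_1,t_2,t_3,\infty$ of $B$ \\
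$p$ & the projection of any of these surfaces to its base curve
\end{tabular}
\end{center}

\section{A pencil with constant Prym variety}

In this section we construct $W_0$ and its double cover $S_0$. We then study
the maps from the fibres of $W_0$ to $\PP^3$ given by $U$. For general fibres
they are embeddings with disjoint images (propositions \ref{prop:embed} and
\ref{prop:disjoint}).

\subsection{Eight curves on a quadric}

Let $w$ be an affine coordinate on $\PP^1$. Let $\Ocal(m,n)$ be the line bundle
on $P\times\PP^1$ of forms of degree $m$ in $(a,b,c)$ and $n$ in $w$. Consider
the following sections of $\Ocal(2,2)$:
\begin{align*}
M_1&=\bigl((2c-a)w-(c-a)\bigr)\bigl((2c+a)w-(c+a)\bigr),\\
M_2&=\bigl((c-b)w-\sqrt2(2c-b)\bigr)\bigl((c+b)w+\sqrt2(2c+b)\bigr).
\end{align*}
Their roots in $w$ are
\[
f_1=\frac{c-a}{2c-a},\quad f_2=\frac{c+a}{2c+a},\qquad
g_1=\sqrt2\,\frac{2c-b}{c-b},\quad g_2=-\sqrt2\,\frac{2c+b}{c+b}.
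\]
A bar denotes the substitution $w\mapsto-w$. Put $Q_k=M_k\overline M_k$, and
let $W_0$ be the bidouble cover of $P\times\PP^1$ given by
\[ u^2=Q_1,\qquad v^2=Q_2 . \]
It is branched along the eight sections $w=\pm f_i$, $w=\pm g_j$.

In the coordinates $(1:w:w^2:u:v)$, every fibre $C$ of $W_0\to P$ is a complete
intersection of three quadrics in $\PP^4$. So $C$ has arithmetic genus $5$ and
$\omega_C$ is very ample. A smooth fibre is neither hyperelliptic nor
trigonal. Moreover $\omega_{W_0/P}$ is the pull-back of $\Ocal(4,2)$, so that
on $P\simeq\PP^1$ we have
\begin{equation}\label{eq:hodge}
p_*\omega_{W_0/P}\simeq\Ocal_{\PP^1}(8)^3\oplus\Ocal_{\PP^1}(4)^2,
\qquad \omega_{W_0/P}^2=128 .
\end{equation}

\begin{lemma}\label{lem:table}
The eight sections meet exactly over the following points of $P$.
\begin{center}\upshape\small
\begin{tabular}{|l|l|p{.38\textwidth}|}
\hline
Equation & Coincidence & Fibre of $W_0$\\
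\hline
$a=0$ & $f_1=f_2$ & two elliptic curves meeting in $4$ points\\
$b=0$ & $g_1=-g_2$ & the same\\
$c=0$ & $f_1=f_2$, $g_1=-g_2$ & four rational curves, each through $4$ nodes\\
$a^2=2c^2$ & $f_1=-f_2$, one $g_j=\infty$ & two one-nodal rational curves meeting in $4$ points\\
$a^2=c^2$ & $g_1=g_2$, one $f_i=0$ & the same\\
$a^2=4c^2$ & one $f_i=\infty$ & irreducible with two nodes\\
$b^2=4c^2$ & one $g_j=0$ & the same\\
$\pm a\pm b=(3\pm\sqrt2)c$ & $f_i^2=g_j^2$ for one $(i,j)$ & the same\\
\hline
\end{tabular}
\end{center}
No three sections pass through a point. The intersections are simple
tangencies in the last row, and are transverse in the others. At every
singular point of a fibre, $W_0$ has local equation $xy=s^2$, where $s$ is a
local parameter on $P$.
\end{lemma}

\begin{proof}
The numerators of $f_1-f_2$, $f_1+f_2$, $g_1-g_2$, $g_1+g_2$ are constant
multiples of $ac$, $2c^2-a^2$, $2c^2-b^2=a^2-c^2$, $bc$. Together with the zeros and
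poles of the $f_i$ and $g_j$ this gives the first seven rows. These equations
cut reduced divisors on $P$, with pairwise distinct values of $a^2/c^2$ in
$\mathbb Q\cup\{\infty\}$.

Put $m=a+b$. On $P$ we have $2(c-a)(c-b)=m^2-2mc-c^2$ and
$2(2c-a)(2c-b)=m^2-4mc+5c^2$. So the numerator of $f_1^2-g_1^2$ is a
constant multiple of
\[ (m^2-2mc-c^2)^2-2(m^2-4mc+5c^2)^2=-(m^2-6mc+7c^2)^2 . \]
The other pairs $(i,j)$ are obtained by changing the signs of $a$ and $b$.
The lines $m=(3\pm\sqrt2)c$ are not tangent to $P$. At their points on $P$,
the number $a^2b^2/c^4=34\pm24\sqrt2$ is irrational, so these points occur in no
other row. The relation $(a+b)^2+(a-b)^2=6c^2$ shows that each occurs for only
one pair $(i,j)$.

Near a transverse intersection, $W_0$ is given in suitable coordinates by
$u^2=w^2-s^2$ or $v^2=w^2-s^2$. Near a tangency it is given by $u^2=w$,
$v^2=w-s^2$. The remaining assertions follow.
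\end{proof}

\subsection{The double cover}

Let $\eps_1,\eps_2,\eps_3$ be the involutions of $W_0$ which change the sign of
$w$, $u$, $v$ respectively.

\begin{prop}\label{prop:cover}
There is a smooth projective surface $S_0$ with an involution $\sigma$, such
that $S_0/\sigma=W_0$ and the fixed points of $\sigma$ are the preimages of the
nodes. At each of them there are coordinates in which $\sigma=-1$ and
$p=\xi_1\xi_2$. The fibres of $S_0\to P$ are connected.

Each $\eps_k$ lifts to an involution $e_k$ of $S_0$, and
$e_ke_l=\sigma e_le_k$ for $k\neq l$.
\end{prop}

\begin{proof}
Put $\alpha=a^2-c^2$, $\beta=2\sqrt{-1}\,ac$ and
\[ N=(a^4-3a^2c^2+4c^4)w^2-(a^4+6a^2c^2+c^4). \]
For $c=1$, $x=a^2$ and $k=x^2-3x+4$, we have
\[
Q_1=(4-x)^2w^4-2kw^2+(1-x)^2,\qquad Q_2=(x-2)^2w^4-4kw^2+4(1+x)^2 .
\]
Comparing coefficients gives
\begin{equation}\label{eq:square}
\alpha^2Q_1-\beta^2Q_2=N^2 .
\end{equation}
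Let $\Lambda=\alpha u+\beta v$. In each of the relations
$\Lambda\cdot(\alpha u-\beta v)=N^2$, $M_1\overline M_1=u^2$, $M_2\overline M_2=v^2$,
the two factors have only finitely many common zeros. So $\Lambda$, $M_1$, $M_2$
have even divisors on $W_0$. Their product $\Phi$ is a section of the square
of the pull-back of $\Ocal(4,3)$. We define $S_0$ to be the normalisation of the
cover given by $\sqrt\Phi$. It is étale outside the nodes.

At a node, a function which is not in the square of the maximal ideal is not a
square. The local class group is $\Z/2$. So the cover is ramified at the node
if exactly one of $\Lambda$, $M_1$, $M_2$ has order one there, the other two being
local squares. We check this, noting that $\beta$ vanishes exactly when
$f_1=f_2$, that $\alpha$ vanishes exactly when $g_1=g_2$, and that they never
vanish together.
\begin{itemize}
\item Suppose two branches of $Q_1$ meet, so that $M_2$ and $v$ are units. If
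$f_1=f_2$, one of $M_1$, $\overline M_1$ is a unit, so $M_1$ is a square, and $\Lambda$
has order one. Otherwise $M_1$ has order one and $\Lambda$ is a unit.
\item The case of two branches of $Q_2$ is symmetric.
\item At a tangency, $M_1$ and $M_2$ are squares and $\Lambda$ has order one.
\end{itemize}
Thus the cover of $xy=s^2$ is $x=\xi_1^2$, $y=\xi_2^2$, $s=\xi_1\xi_2$. If the
general fibre were disconnected, $S_0\to W_0$ would come from a double cover of
$P$, and would be ramified along a fibre.

The three relations above show that $\eps_k^*\Phi/\Phi$ is a square, so $\eps_k$
lifts. Since $\eps_k$ fixes a curve, some lift $e_k$ fixes a point which is not
fixed by $\sigma$, and therefore $e_k^2=1$. By lemma \ref{lem:table}, $\eps_k$ and
$\eps_l$ fix a common node. The group $\pair{\sigma,e_k,e_l}$ acts faithfully on the
tangent plane above that node, so it is not $(\Z/2)^3$. Hence $e_k$ and $e_l$ do
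not commute.
\end{proof}

We write $G$ for the group generated by the $e_k$. It has order $16$, and
$S_0/G=P\times\PP^1$, with coordinate $z=w^2$ on the second factor.

\subsection{Anti-invariant forms}

\begin{prop}\label{prop:forms}
The space $U=H^0(S_0,\Omega^1)^-$ has dimension $4$. For every fibre $\tC$ of
$S_0\to P$, it restricts isomorphically to $H^0(\omega_{\tC})^-$. It spans the
cotangent line of $\tC$ at every smooth point of $\tC$, and the cotangent plane
of $S_0$ at every node of $\tC$.
\end{prop}

\begin{proof}
The involution $\sigma$ acts on each vanishing circle by a rotation. So vanishing
cycles are invariant, and the local monodromies act trivially on $H^1(\tC)^-$.
As $P$ is simply connected, the local system $H^1(\tC)^-$ is trivial. Its rank
is $18-10=8$. By the theorem of the fixed part \cite[4.1.1]{Del},
$H^1(S_0)^-\simeq H^1(\tC)^-$ for smooth $\tC$, and $\dim U=4$. For $\omega\in U$,
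the integral of $\omega\wedge\bar\omega$ is the same on all fibres. So $U$ injects
into $H^0(\omega_{\tC})^-$ for every fibre, and this space has dimension $4$.

Residues at nodes are $\sigma$-invariant, so anti-invariant sections of
$\omega_{\tC}$ are holomorphic forms on the normalisation. Let $D$ be a component
of the normalisation of $C=\tC/\sigma$, with $2r$ points above the nodes. The
double cover of $D$ is branched exactly at these points, and is defined by a line
bundle $\mathcal L_D$ of degree $r$. Thus
\begin{equation}\label{eq:sum}
U\simeq\bigoplus_D H^0(D,K_D\otimes\mathcal L_D).
\end{equation}
If $C$ is singular then $r\geq2$ by lemma \ref{lem:table}, so
$K_D\otimes\mathcal L_D$ has no base point. If $C$ is smooth, the same holds because
$C$ is not hyperelliptic.

It remains to see that $U$ separates the two branches $x$, $x'$ of a node. This
can fail only if they lie on the same $D$ and $\mathcal L_D\simeq\Ocal(x+x')$.
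Then $C$ is irreducible with two nodes, and $x+x'$ is linearly equivalent to the
preimage of the other node. So $C$ is a double cover of $\PP^1$, which contradicts
the very ampleness of $\omega_C$.
\end{proof}

If $\omega=A_1d\xi_1+A_2d\xi_2$ near a node, then
\begin{equation}\label{eq:node}
\omega\wedge dp=(A_1\xi_1-A_2\xi_2)\,d\xi_1\wedge d\xi_2 .
\end{equation}
Hence $U$, seen as a space of sections of $\omega_{S_0/P}$, defines a morphism
$\psi$ from the minimal resolution of $W_0$ to $\PP^3$. On each $D$ it is given by
$|K_D\otimes\mathcal L_D|$. It maps each exceptional curve to the line joining the
images of the two branches. In particular, by \eqref{eq:sum}, the two components of
the normalised fibre over $o$ are mapped isomorphically onto two skew lines.

\subsection{The Prym-canonical curves}\label{ssec:prymcan}

\begin{prop}\label{prop:embed}
The map $\psi$ embeds the general fibre $C$.
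\end{prop}

\begin{proof}
Let $A$ be the elliptic curve $u^2=Q_1$. Put $\phi=\sqrt\Phi$ and
$\phi'=NM_1M_2/\phi$. By \eqref{eq:square},
\[
(\phi\pm\phi')^2=2(\alpha u\pm N)M_1M_2,\qquad
(\phi+\phi')(\phi-\phi')=2\beta vM_1M_2 .
\]
So $\tC$ is the bidouble cover of $A$ defined by the square roots of
$(\alpha u\pm N)M_1M_2$. Write these two double covers as $r_\pm^2=\delta_\pm$, where
$\delta_\pm$ is a section of $L_\pm^2$ with reduced divisor $D_\pm$.

Take the point over $w=f_1$ as the origin of $A$. Let $T$, $T'$ be the points over
$-f_1$, $f_2$, which are distinct points of order two. Then $\eps_2$ acts on $A$
by $x\mapsto-x$, and $\eps_1$ by $x\mapsto T-x$. By \eqref{eq:square}, the
$\eps_1$-invariant section $\alpha u+N$ has one simple zero over each root of $Q_2$.
If $x_j$ is its zero over $g_j$, then $D_+$ consists of the four points
\[ -x_1,\quad-x_2,\quad T-x_1,\quad T-x_2 , \]
and $L_+$ is the bundle of degree $2$ whose divisors have sum $T'-x_1-x_2$. The pair
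$(D_-,L_-)$ is the image of $(D_+,L_+)$ under $\eps_2$, and $D_+\cap D_-=\varnothing$.

Translations of order two act on the $w$-line by $w\mapsto-w$ and
$w\mapsto\pm f_1f_2/w$. For general $C$ we have $g_1\neq\pm g_2$ and
$g_1g_2\neq\pm f_1f_2$. So neither $x_1+x_2$ nor $x_1-x_2$ is killed by $2$. It follows
that $L_+\not\simeq L_-$, and that the pencil $\lambda_\pm=|L_\pm|$ is injective on
$D_\pm$.

The anti-invariant forms on $\tC$ are $r_-H^0(L_+)\oplus r_+H^0(L_-)$, so that
$\psi=(r_-\lambda_+:r_+\lambda_-)$. Where $r_+r_-\neq0$, this is an embedding, because
$(\lambda_+,\lambda_-)$ embeds $A$ and $r_+/r_-$ separates the two sheets of $C\to A$.
The points where $r_+=0$ go to distinct points of a line which contains no other
point of $\psi(C)$. At these points $\psi$ is an immersion, since $r_+$ is a local
parameter. The same holds for $r_-$.
\end{proof}

\begin{lemma}\label{lem:wedge}
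Let $e$ be either lift of one of the $\eps_k$.
\begin{itemize}
\item[(i)] The $(-1)$-eigenspace of $e$ in $U$ has a basis $\omega_1,\omega_2$. On the
general fibre $\tC$, the form $\omega_1\wedge\omega_2$ has simple zeros above the fixed
points of $\eps_k$, and no other zero.
\item[(ii)] The space $U$ generates $\Omega^1_{S_0}$ along the general fibre.
\item[(iii)] A given nonzero form in this eigenspace, restricted to the general
fibre, vanishes at no fixed point of $e$.
\end{itemize}
\end{lemma}

\begin{proof}
The $e_l$ anticommute on $U$, so the eigenspace has dimension $2$. The involution
$\eps_k$ has $8$ fixed points on $C$, so $C/\eps_k$ is an elliptic curve. It is a
bidouble cover of the $z$-line branched at four points, whose cross-ratio is not
constant by lemma \ref{lem:table}.

The forms $\omega_1,\omega_2$ descend to $S_0/\sigma e$, whose general fibre $H$ has
genus $3$. If $\omega_1\wedge\omega_2=0$, then by the theorem of Castelnuovo--de
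Franchis $H$ dominates a fixed curve of genus at least $2$. This map is étale, so $H$
is isotrivial, and so is its quotient $C/\eps_k$. This is a contradiction. Hence
$\omega_1\wedge\omega_2$ restricts to a nonzero section of $K_{\tC}$. It is invariant
under $\sigma$ and $e$, so it comes from $C/\eps_k$. This proves (i). Statement (ii)
follows, as $\eps_2$ and $\eps_3$ have no common fixed point on $C$.

Near a general point of a horizontal curve fixed by $e$, take coordinates $(\xi,s)$
with $p=s$ and $e^*\xi=-\xi$. Then $\omega_i=dh_i$ with $h_i$ odd in $\xi$. If the
restriction of $\omega_1$ to the fibres vanishes along this curve, then $\xi^3$
divides $h_1$. So $\xi^3$ divides $\omega_1\wedge\omega_2$, contrary to (i).
\end{proof}

\begin{prop}\label{prop:disjoint}
The image under $\psi$ of a general fibre does not meet the two lines coming from
the fibre over $o$. The images of two general fibres are disjoint.
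\end{prop}

\begin{proof}
We claim that if a plane $U'\subset U$ is stable under $e_k$ and $e_l$, with $k\neq l$,
then the forms in $U'$ have no common zero on the general fibre.

Choose bases $\omega,\omega'$ of $U'$ and $\nu,\nu'$ of a stable complement, such that
$e_k$ acts by $-1$ on $\omega$ and $\nu$, and $\omega'=e_l\omega$, $\nu'=e_l\nu$. The
quadratic differential $\omega\nu'-\omega'\nu$ descends to $C$. It is not zero:
otherwise $\psi(C)$ would be a smooth curve of degree $8$ and genus $5$ on a smooth
quadric, hence of type $(2,6)$, hence hyperelliptic. It is anti-invariant under
$\eps_k$ and $\eps_l$, so its $16$ zeros are the fixed points of these two involutions.
A common zero of $U'$ is therefore fixed by a lift of $\eps_k$ or $\eps_l$. This is
excluded by lemma \ref{lem:wedge} (iii), and the claim is proved.

Over $o$, the form $Q_1$ is the square of an even polynomial $q_1$ in $w$. The two
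components $u=\pm q_1$ are stable under $\eps_1$ and $\eps_3$. The claim, applied to
the forms vanishing on one of them, gives the first assertion.

Over a point where $c=0$, both $Q_k$ are squares of even polynomials $q_k$. The four
components are $u=\pm q_1$, $v=\pm q_2$, and two of them meet only if they share a
sign. By \eqref{eq:sum}, $\psi$ contracts them to four independent points. The image of
the whole resolved fibre consists of four lines, each defined by the forms which
vanish on two components sharing a sign. The claim applies to these lines. So this
image is disjoint from that of a general fibre. Disjointness is an open condition on
$P\times P$, and the second assertion follows.
\end{proof}

\section{Twisted surfaces and their periods}

We now define the surfaces of the theorem and prove statements (a) and (c).

\subsection{Description and invariants}\label{ssec:description}

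Let $\varphi:B=\PP^1\to P$ be a map of degree $d$, with $\varphi(\infty)=o$, which is
unramified over the points listed in lemma \ref{lem:table}. Let $W$ and $S$ be the
pull-backs of $W_0$ and $S_0$. The surface $S$ is smooth. By \eqref{eq:hodge},
$p_*\omega_W\simeq\Ocal(8d-2)^3\oplus\Ocal(4d-2)^2$. Since $\omega_W$ is very ample on each
fibre, it is very ample.

For a general triple $t=(t_1,t_2,t_3)$ of points of $B$, let $E_t\to B$ be the elliptic
curve $y^2=(s-t_1)(s-t_2)(s-t_3)$, with covering involution $\tau$ and holomorphic form
$\omega_E$. Put
\[ Z=S\times_BE_t,\qquad X^\flat=Z/(\sigma,\tau), \]
and let $X=X_t$ be the minimal resolution of $X^\flat$. The group $G$ acts on $X$
through its action on $S$, and $X^\flat/\sigma=W$. We write $\pi:X\to W$ for the
projection.

Over $B\smallsetminus\{t_1,t_2,t_3,\infty\}$, the surface $X$ is isomorphic to $S$ locally
on the base. Over $t_i$, the surface $X^\flat$ is smooth and has a double fibre $2C_i$,
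where $C_i$ is the fibre of $W$.

Over $\infty$, near each of the six nodes, $Z$ has equation $\xi_1\xi_2=\varpi^2$, where
$\varpi$ is a local parameter on $E_t$. Setting $\xi_1=\lambda^2$, $\xi_2=\mu^2$,
$\varpi=\lambda\mu$, we see that $X^\flat$ is the quotient of $\C^2$ by scalars of order
$4$. Its resolution contains a rational $(-4)$-curve $\Theta_j$. In the chart
$\kappa=\lambda^4$, $\zeta=\mu/\lambda$, this curve is $\kappa=0$, the involution $\sigma$ is
$\zeta\mapsto-\zeta$, and
\begin{equation}\label{eq:chart}
\begin{gathered}
p=\kappa\zeta^2,\qquad d\xi_1\wedge d\xi_2=\zeta\,d\kappa\wedge d\zeta,\\
(A_1d\xi_1+A_2d\xi_2)\wedge d\varpi=\tfrac12(A_1-A_2\zeta^2)\,d\kappa\wedge d\zeta .
\end{gathered}
\end{equation}
The fibre over $\infty$ is thus $2\ell_1+2\ell_2+\Theta_1+\dots+\Theta_6$. Here $\ell_1$, $\ell_2$
are the components of the normalised fibre of $W$. Each of them meets $\sum\Theta_j$ in
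six points, so $\ell_i^2=-3$.

The fixed locus of $\sigma$ on $X$ consists of the nodes of the reduced fibres and of the
smooth curve
\[ R=C_1+C_2+C_3+\ell_1+\ell_2 . \]
We have $K_X=\pi^*\omega_W+R$. These local descriptions do not depend on $t$, so the $X_t$
form a smooth family.

\begin{prop}\label{prop:invariants}
We have $H^0(K_X)^+=\pi^*H^0(\omega_W)$ and $H^0(K_X)^-=U\wedge\omega_E$. Moreover
$p_g(X)=32d-1$ and $K_X^2=256d-6$.
\end{prop}

\begin{proof}
The singularities of $X^\flat$ are rational, and $Z\to X^\flat$ is étale in codimension one.
So $H^0(K_X)$ is the $(\sigma,\tau)$-invariant part of
$H^0(\omega_Z)=H^0(\omega_S)\oplus H^0(\omega_{S/B})$, where $\tau$ acts by $+1$ and $-1$ on the
two summands. By proposition \ref{prop:forms}, $(p_*\omega_{S/B})^-=U\otimes\Ocal_B$. This
gives the two eigenspaces, of dimensions $32d-5$ and $4$.

The sheaf $\omega_Z$ is the pull-back of $\omega_{S/B}$, so $K_{X^\flat}^2=256d$ by
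\eqref{eq:hodge}. Resolving each of the six singular points lowers $K^2$ by one.
\end{proof}

\subsection{The canonical map}

\begin{prop}\label{prop:veryample}
For general $t$, the bundle $K_X$ is very ample.
\end{prop}

\begin{proof}
On each component of $R$, the anti-invariant forms have no common zero and define the map
$\psi$. This is clear for the $C_i$, and follows from \eqref{eq:chart} for the $\ell_i$. By
propositions \ref{prop:embed} and \ref{prop:disjoint}, they embed $R$ in $\PP^3$. The
invariant forms cut out the system $R+\pi^*|\omega_W|$.

Let $Y\subset X$ be a subscheme of length two. If $Y\subset R$, the anti-invariant forms separate
$Y$. If $Y$ meets $R$ without being contained in it, some anti-invariant form is nonzero at
$Y\cap R$, and some invariant form vanishes there without vanishing on $Y$. If $Y$ does not meet
$R$, the invariant forms separate it unless it lies in a fibre of $\pi$. There are three such
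cases, and in each of them some invariant form is invertible on $Y$.
\begin{itemize}
\item The scheme $Y$ is a free orbit of $\sigma$ in a reduced fibre. Then some anti-invariant
form is nonzero on $Y$, by proposition \ref{prop:forms}.
\item The scheme $Y$ is supported at a node of a reduced fibre. Then the anti-invariant forms
give local coordinates, by proposition \ref{prop:forms} and \eqref{eq:node}.
\item The scheme $Y$ lies in some $\Theta_j$, which is the scheme-theoretic fibre of $\pi$ over a
node. By proposition \ref{prop:forms} and \eqref{eq:chart}, $H^0(K_X)$ restricts to
$\pair{1,\zeta,\zeta^2}$ on $\Theta_j$.
\end{itemize}
So $H^0(K_X)$ separates $Y$ in all cases.
\end{proof}

\subsection{The period map}

The affine group of $B\smallsetminus\{\infty\}$ acts on triples $t$, with orbits of dimension two.

\begin{prop}\label{prop:periods}
The family $(X_t)$ has constant periods along each orbit. Its map to the moduli space has
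finite fibres.
\end{prop}

\begin{proof}
Let $\mathcal X$ be the total space over a small open subset of an orbit. The curves $E_t$ are
identified with a fixed curve $E$, holomorphically in $t$. So $\mathcal X$ maps to $W$, and a
double cover of $\mathcal X$ maps meromorphically to $S\times E$.

Holomorphic forms on a compact manifold pull back to holomorphic forms under meromorphic maps,
and invariant forms descend along double covers. By proposition \ref{prop:invariants}, we obtain
closed holomorphic 2-forms on $\mathcal X$ whose restrictions span $H^0(K_{X_t})$ for every $t$. The
class of such a form is a flat section of $H^2(X_t,\C)$. Hence $H^{2,0}$ is flat.

Suppose that infinitely many $X_t$ are isomorphic. Their automorphism group is finite, so infinitely
many pairs $(X_t,\sigma)$ are isomorphic. An isomorphism of pairs induces an automorphism of the
canonical surface $W$ which maps one branch curve to the other. The branch curve determines
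$\{t_1,t_2,t_3\}$, and $\operatorname{Aut}(W)$ is finite, so we get a contradiction.
\end{proof}

\section{The fundamental group}

We prove (b) by viewing $X^\flat$ as a $G$-cover of $B\times\PP^1$. Over the real points of $P$, the six
branch points
\[ z=0,\quad f_1^2,\quad f_2^2,\quad g_1^2,\quad g_2^2,\quad\infty \]
are real. Their motion along a single arc gives enough relations.

\subsection{Reduction to a fibre}

Since $X^\flat$ has quotient singularities, $\pi_1(X)=\pi_1(X^\flat)$. Let $\Gamma$ be the group of all lifts
of elements of $G$ to the universal cover of $X^\flat$. It is an extension of $G$ by $\pi_1(X)$.

Let $\mathcal V\subset B\times\PP^1$ be the complement of the six sections above and of the fibres over
$t_1,t_2,t_3,\infty$. The cover is étale over $\mathcal V$, so there is a surjection $\pi_1(\mathcal V)\to\Gamma$.
The stabiliser in $\Gamma$ of a point of the universal cover injects into $G$. Therefore:
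\begin{equation}\label{eq:local}
\parbox{.82\textwidth}{\emph{the image in $\Gamma$ of the local fundamental group of $\mathcal V$ at any point of
$B\times\PP^1$ injects into $G$.}}
\end{equation}
In particular all meridians map to involutions.

Let $\Gamma_0\subset\Gamma$ be the image of the fundamental group of a general fibre of $\mathcal V$. The map
$\mathcal V\to B\smallsetminus\{t_1,t_2,t_3,\infty\}$ is smooth and surjective with connected fibres, so its
homotopy sequence is right exact \cite[Lemma 1.5]{Nor}. Thus $\Gamma_0$ is normal, and $\Gamma/\Gamma_0$ is
generated by the meridians of the four fibres, whose product is $1$. We will see that the meridian $\mu$ of the
fibre over $\infty$ lies in $\Gamma_0$. It follows that $\Gamma/\Gamma_0$ has order at most $4$, and it is enough
to prove that $\Gamma_0$ is finite.

\subsection{Relations along a real arc}

Take $c=1$. At $(a,b)=(1,\sqrt2)$ we have $f_i^2<g_j^2$ for all $i$, $j$. By lemma \ref{lem:table} the sections
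$f_i^2$ and $g_j^2$ meet only tangentially, so $f_i^2\leq g_j^2$ on the whole real conic. Number the six branch
points in increasing order. The first is $0$, the next two are the $f_i^2$, the next two are the $g_j^2$, and the
last is $\infty$.

Consider the arc from $(\sqrt2,-1)$ to $(0,\sqrt3)$ on which $a\geq0$. By lemma \ref{lem:table}, the collisions
along it are the following, in order.
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
Point & Position & Colliding branch points\\
\hline
$q_1$ & $(\sqrt2,-1)$ & $2,3$ and $5,6$\\
$q_2$ & $a+b=3-\sqrt2$ & $3,4$\\
$q_3$ & $(\sqrt3,0)$ & $4,5$\\
$q_4$ & $a-b=3-\sqrt2$ & $3,4$\\
$q_5=o$ & $(\sqrt2,1)$ & $2,3$ and $5,6$\\
$q_6$ & $(1,\sqrt2)$ & $1,2$ and $4,5$\\
$q_7$ & $b-a=3-\sqrt2$ & $3,4$\\
$q_8$ & $(0,\sqrt3)$ & $2,3$\\
\hline
\end{tabular}
\end{center}
We lift the arc to $B$ in such a way that $q_5$ lifts to $\infty$. If necessary we move it slightly to avoid the
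$t_i$ and the ramification points of $\varphi$. Over each interval, let $\gamma_1,\dots,\gamma_6$ be the standard
loops around the branch points, based in the upper half of the $z$-plane. They generate $\Gamma_0$, and
$\gamma_1\cdots\gamma_6=1$. We pass from one interval to the next along a small half circle.

Let $(g,h)$ be the generators of two branch points which collide at some $q_i\neq q_5$. Recall that $G/\pair\sigma$
is abelian of exponent two. By \eqref{eq:local} we have the following rules.
\begin{itemize}
\item For the pairs $2,3$ and $4,5$, the images of $g$ and $h$ in $G$ lift the same $\eps_k$, so $gh=hg$. The two
sections are transverse, so the half circle acts by a half twist. It replaces $(g,h)$ by $(h,g)$.
\item For the pairs $1,2$ and $3,4$ and $5,6$, we have $(gh)^4=1$. The two sections are simply tangent, so the half
circle acts by a full twist. It replaces $(g,h)$ by $(hgh,ghg)$, whichever its direction.
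\end{itemize}

At $q_5$ the local groups also contain $\mu$, which maps to the central element $\sigma$ of $G$. So $\mu$ commutes
with every $\gamma_i$, and $(\gamma_5\gamma_6)^2\in\pair\mu$. In $G$, the images of $\gamma_2$ and $\gamma_3$ lift
$\eps_2$ and generate the stabiliser of a node of the fibre of $S_0$ over $o$. This stabiliser contains $\sigma$, so their
product is $\sigma$. Hence $\gamma_2\gamma_3=\mu$. In particular $\mu$ is a central involution of $\Gamma_0$.

\begin{prop}\label{prop:finite}
The group $\pi_1(X)$ is finite.
\end{prop}

\begin{proof}
We work in $\Gamma_0/\pair\mu$. Write the generators between $q_5$ and $q_6$ as
\[ (x,y,y,r,s,x') . \]
We know that $xrsx'=1$ and that $s$ commutes with $x'$. The point $q_6$ gives $(xy)^4=1$ and $rs=sr$. So $s$ also
commutes with $x$. As $x'=srx$ is an involution, $x$, $r$ and $s$ commute pairwise.

After $q_6$ the generators are $(yxy,xyx,y,s,r,x')$. The point $q_7$ gives $(ys)^4=1$ and replaces the third generator by
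$sys$. Then $q_8$ shows that $xyx$ commutes with $sys$.

In the other direction, crossing $q_5$ does not change the generators. The point $q_4$ gives $(yr)^4=1$ and replaces the
fourth generator by $yry$. The point $q_3$ shows that $yry$ commutes with $s$, and moves $yry$ to the fifth place. The
point $q_2$ does not affect the last two generators. Finally $q_1$ gives $(yry\,x')^4=1$.

Put $\hat g=ygy$. These relations say that $x$ commutes with $\hat x$, that $r$ and $s$ commute with both $\hat r$ and
$\hat s$, and that
\[ (xs\,\hat x\hat s)^2=1,\qquad(\hat r\,xrs)^4=1 . \]
So the subgroups $H=\pair{x,\hat r,\hat s}$ and $\hat H=\pair{\hat x,r,s}$ commute with each other, and the last two
relations become
\[ (x\hat s)^2(s\hat x)^2=1,\qquad(\hat rx)^4=1 . \]
By the first one, $(x\hat s)^2$ lies in $\hat H$, so it is central in $H$. It is inverted by $x$, so its order is at most
two. Modulo this element, $H$ is generated by the central involution $\hat s$ and the finite dihedral group
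$\pair{x,\hat r}$. Hence $H$ is finite. The finite group $H\hat H$ has index at most two in $\Gamma_0/\pair\mu$, which
proves the proposition.
\end{proof}

\section{Deformations}

It remains to prove (d). We first show that the involution extends to all small deformations of $X$. The fibre over
$\infty$ might then split into two singular fibres. In that case the periods depend on two cross-ratios instead of one,
but there are still three double fibres to move.

\subsection{Persistence of the involution}

\begin{lemma}\label{lem:surj}
For a general fibre $\tC$ of $S$, the multiplication map
\[ U\otimes H^0(K_C)\to H^0(\tC,\Omega^1_S\otimes K_{\tC})^- \]
is surjective.
\end{lemma}

\begin{proof}
Let $\eta$ be the line bundle of order two defining $\tC\to C$. Let $\mathcal Q$ be the anti-invariant part of the direct image
of $\Omega^1_S|_{\tC}$. It is an extension of $K_C\otimes\eta$ by $\eta$. By lemma \ref{lem:wedge} (ii) there is an exact sequence
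\[ 0\to\mathcal N^\vee\to U\otimes\Ocal_C\to\mathcal Q\to0 . \]
The bundle $\mathcal N$ has rank two and determinant $K_C$, and it is generated by $U^\vee$. We have $H^0(\mathcal N^\vee)=0$ by
proposition \ref{prop:forms}, and $U^\vee$ injects into $H^0(\mathcal N)$ because $H^0(\mathcal Q^\vee)=0$. By Serre duality, the
cokernel of the map in the statement is dual to $H^0(\mathcal N)/U^\vee$.

Suppose that $h^0(\mathcal N)\geq5$. The Grassmannian of planes in $H^0(\mathcal N)$ has dimension at least $6$, so the map
$\bigwedge^2H^0(\mathcal N)\to H^0(K_C)$ kills a nonzero decomposable element. Hence $\mathcal N$ has a line subbundle $L$ with
$h^0(L)\geq2$. The quotient $K_C\otimes L^{-1}$ is globally generated and nontrivial, so it also has at least two sections.
Since $C$ is neither hyperelliptic nor trigonal, both bundles have degree $4$ and exactly two sections. Then
$h^0(\mathcal N)\leq4$, a contradiction.
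\end{proof}

\begin{prop}\label{prop:involution}
We have $H^1(X,T_X)^-=0$.
\end{prop}

\begin{proof}
Put $\mathcal F=\Omega^1_X\otimes K_X$. By Serre duality and the Leray spectral sequence, it is enough to show that
$H^1(B,(p_*\mathcal F)^-)=0$ and $(R^1p_*\mathcal F)^-=0$.

For $\omega\in U$, the quotient $\omega/y$ is an anti-invariant meromorphic 1-form on $X$. Its only poles are simple poles along the
$C_i$, where every $\theta\in H^0(K_X)^+$ vanishes. So the products $(\omega/y)\otimes\theta$ are holomorphic sections of $\mathcal F$.
By lemma \ref{lem:surj} they generate $(p_*\mathcal F)^-$ at the general point of $B$. As $B=\PP^1$, this bundle has no $H^1$.

By base change and duality, the second vanishing means that for every scheme-theoretic fibre $F$ of $p$, an anti-invariant section
$\vartheta$ of $T_X|_F$ is zero.

If $F$ is reduced, $dp(\vartheta)$ is an anti-invariant constant, hence zero. So $\vartheta$ is a vector field on the stable curve $F$,
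and it vanishes.

If $F=2C_i$, then $T_X|_F$ is an extension of $T_{C_i}\oplus\eta$ by $(T_{C_i}\otimes\eta)\oplus\Ocal$. Its only sections are the
multiples of the Euler field in the normal direction, which is invariant.

Let finally $F$ be the fibre over $\infty$. All its components have negative normal bundle. So on $F_{\mathrm{red}}$ the field $\vartheta$
is tangent to each component, and vanishes at the nodes. It is then zero on $\ell_i$, which contains six nodes. On $\Theta_j$ it is a
multiple of the invariant field $\zeta\partial_\zeta$, so it is zero there too. Thus $\vartheta$ is a section of
$T_X(-F_{\mathrm{red}})$ on $\ell_1+\ell_2$. On each $\ell_i$ this bundle is $\Ocal(-1)\oplus\Ocal(-6)$, so $\vartheta=0$.
\end{proof}

\subsection{Periods of the deformed surfaces}

\begin{prop}\label{prop:deform}
Every sufficiently small deformation $X'$ of $X$ belongs to a non-isotrivial family with constant periods.
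\end{prop}

\begin{proof}
By proposition \ref{prop:involution}, $\sigma$ acts trivially on the Kuranishi space of $X$. So it extends to $X'$, and its fixed locus
deforms smoothly. We keep the names $C_i$ and $\ell_k$ for the fixed curves. The divisors $2C_i$ are disjoint and have the same integral
class. They are linearly equivalent, since $q(X')=0$. They define a $\sigma$-invariant fibration $p':X'\to B$ close to $p$. We denote its
double fibres again by $t_1,t_2,t_3$.

We claim that the critical locus of $p'$ is the fixed locus of $\sigma$. A nondegenerate critical point of $p$ deforms to a unique critical
point, which is therefore fixed. The map $p'$ is constant on each fixed curve. If $\zeta$ is an anti-invariant local equation of this curve, then
$p'$ is a constant plus $h\zeta^2$. By \eqref{eq:chart}, $h$ is close either to a unit or to the coordinate $\kappa$. So there is no other
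critical point near the curve, and the claim follows. Put $b_k=p'(\ell_k)$. The fibre over $b_k$ has normal crossings and multiplicities at most two.

Let $\mathbb U$ be the anti-invariant part of the local system $R^1p'_*\mathbb Q$. It has rank $8$. Its local monodromy is trivial at the reduced
singular fibres, as in proposition \ref{prop:forms}, and is $-1$ at each $t_i$. If $b_1=b_2$, the monodromy at this point is $-1$, and we put
$\mathbb U_1=\mathbb U$, $\mathbb U_2=0$.

If $b_1\neq b_2$, the monodromies at these points satisfy $m_1m_2=-1$. So the monodromy group is abelian, and $m_1$ is semisimple by
\cite[4.2.6]{Del}. On the other hand $m_1^2$ is unipotent, because the multiplicities are at most two. Hence $m_1^2=1$, and we put
$\mathbb U_k=\ker(m_k+1)$.

In both cases $\mathbb U=\mathbb U_1\oplus\mathbb U_2$, and the monodromy of $\mathbb U_k$ is the quadratic character of the elliptic curve $E_k\to B$
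branched at $b_k,t_1,t_2,t_3$. Let $S_k$ be a smooth model of the twist $(X'\times_BE_k)/(\sigma,\tau)$. On $S_k$, the summand corresponding to
$\mathbb U_k$ is constant. By the theorem of the fixed part it gives a space $U_k$ of anti-invariant holomorphic 1-forms, and
$\dim U_1+\dim U_2=4$.

Now keep $W'=X'/\sigma$ fixed, and move the three branch fibres of $X'\to W'$ to nearby points $t'=(t_1',t_2',t_3')$. We get a smooth family of double
covers $X'_{t'}$. For $k=1$ and $2$, the surface $X'_{t'}$ is birational to the twist of the fixed surface $S_k$ by the elliptic curve $E_k(t')$ branched
at $b_k,t_1',t_2',t_3'$. So it carries the anti-invariant 2-forms $U_k\wedge\omega_{E_k(t')}$. These two spaces are independent, as one sees on a general
fibre. They span $H^0(K)^-$, whose dimension is still $4$.

The two cross-ratios of $(b_k,t_1',t_2',t_3')$, for $k=1,2$, are functions of three variables. So there is a nonconstant holomorphic arc through $t$ along
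which both are constant. Along this arc, all 2-forms are pulled back from the fixed varieties $W'$, $S_1\times E_1$ and $S_2\times E_2$. As in proposition
\ref{prop:periods}, the periods are constant.

Finally $W'$ is of general type, since the invariant 2-forms define a generically finite map on $X$, hence on $X'$. The second part of the proof of
proposition \ref{prop:periods} then shows that the family is not isotrivial.
\end{proof}

Propositions \ref{prop:invariants}, \ref{prop:veryample}, \ref{prop:finite}, \ref{prop:periods} and \ref{prop:deform} together prove the theorem.

\begin{thebibliography}{CPT00}

\bibitem[Bar87]{Bar} W. Barth, \emph{Abelian surfaces with $(1,2)$-polarization}, Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. 10 (1987), 41--84.

\bibitem[BC04]{BC} I. Bauer and F. Catanese, \emph{Symmetry and variation of Hodge structures}, Asian J. Math. 8 (2004), 363--390.

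\bibitem[Bea77]{Be1} A. Beauville, \emph{Prym varieties and the Schottky problem}, Invent. Math. 41 (1977), 149--196.

\bibitem[Bea79]{Be2} A. Beauville, \emph{L'application canonique pour les surfaces de type général}, Invent. Math. 55 (1979), 121--140.

\bibitem[Cat79]{Cat} F. Catanese, \emph{Surfaces with $K^2=p_g=1$ and their period mapping}, Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. 732 (1979), 1--29.

\bibitem[Cha80]{Cha} K. Chakiris, \emph{Counterexamples to global Torelli for certain simply connected surfaces}, Bull. Amer. Math. Soc. 2 (1980), 297--299.

\bibitem[CPT00]{CPT} C. Ciliberto, R. Pardini and F. Tovena, \emph{Prym varieties and the canonical map of surfaces of general type}, Ann. Scuola Norm. Sup. Pisa 29 (2000), 905--938.

\bibitem[CZ19]{CZ} P. Corvaja and F. Zucconi, \emph{Bitangents to a quartic surface and infinitesimal deformations}, arXiv:1910.01365.

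\bibitem[Del71]{Del} P. Deligne, \emph{Théorie de Hodge II}, Publ. Math. IHÉS 40 (1971), 5--57.

\bibitem[DL05]{DL} R. Donagi and R. Livné, \emph{Abelian varieties with quaternion multiplication}, preprint (2005).

\bibitem[Don92]{Don} R. Donagi, \emph{The fibers of the Prym map}, Contemp. Math. 136 (1992), 55--125.

\bibitem[Gri70]{Gri} P. Griffiths, \emph{Periods of integrals on algebraic manifolds: summary of main results and discussion of open problems}, Bull. Amer. Math. Soc. 76 (1970), 228--296.

\bibitem[GZ08]{GZ} U. Garra and F. Zucconi, \emph{Very ampleness and the infinitesimal Torelli problem}, Math. Z. 260 (2008), 31--46.

\bibitem[Nor83]{Nor} M. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. École Norm. Sup. 16 (1983), 305--344.

\bibitem[Oud11]{Oud} R. Oudompheng, \emph{Periods of an arrangement of six lines and Campedelli surfaces}, arXiv:1106.4846.

\bibitem[Rei18]{Rei} I. Reider, \emph{On the infinitesimal Torelli theorem for regular surfaces with very ample canonical divisor}, arXiv:1803.01357.

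\bibitem[Tod81]{Tod} A. Todorov, \emph{A construction of surfaces with $p_g=1$, $q=0$ and $2\leq(K^2)\leq8$. Counterexamples of the global Torelli theorem}, Invent. Math. 63 (1981), 287--304.

\end{thebibliography}
\end{document}
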